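\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\itr}{\mathrm{it}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}

\title{{\bf A short proof of the associativity theorem in
logarithmic tensor category theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

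\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky and Zhang proved that, for a suitable category of
modules for a vertex algebra, the convergence and expansion conditions
imply the logarithmic operator product expansion and the existence of
natural associativity isomorphisms. We give a short proof under the
same hypotheses. The two long analytic arguments of the original proof
become two applications of one elementary lemma. The equivalence of
the two forms of the expansion condition, originally proved by
analytic continuation, follows from a dimension count.
\end{abstract}

\tableofcontents
\vspace{2em}

The subject of this paper is the main theorem of \cite{HLZ6}, Theorem
10.3 there, which provides natural isomorphisms
\[
W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3)\longrightarrow
(W_1\boxtimes_{P(z_1-z_2)}W_2)\boxtimes_{P(z_2)}W_3 .
\]
It is Theorem \ref{main} below. Section 1 proves the logarithmic
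operator product expansion \cite[Theorem 9.23 and Corollary
9.24]{HLZ6}. Section 2 proves the equivalence of the two forms of the
expansion condition, the main theorem and its converse \cite[Theorems
9.27, 10.3 and 10.6]{HLZ6}. We use no result of \cite{HLZ6}. From
\cite{HLZ1}--\cite{HLZ5} we take the definitions, the basic properties
of contragredient modules, and the formal facts (F1) and (F2) stated
below.

\section{Termwise Ward identities and the associativity of logarithmic
intertwining operators}

A product or iterate of intertwining maps is a linear form on the
tensor product of four modules, placed at $\infty$, $z_1$, $z_2$ and
$0$. We separate two of these points from the other two by a circle,
and regard the form as a pairing between an inner and an outer space.
The expansion condition writes this pairing as a sum of generalized
eigenvectors for dilation. The task is to show that each term
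satisfies the Ward identities on both sides of the circle. We do this
in Theorem \ref{termwise}, using a notion of expansion that is
symmetric in the two sides. The rest is algebra.

The strategy of expanding a product and building an intermediate
module from the terms is due to Huang \cite{H1}, and it was carried
out in the logarithmic setting in \cite{HLZ6}. Writing Jacobi
identities with rational test functions is standard in the theory of
conformal blocks \cite{TUY,FB}, as is the use of Laurent expansions on
an annulus in sewing and factorization. Remarks \ref{compare1} and
\ref{compare2} compare our proof with earlier ones.

Let $A\subset\tilde A$ be abelian groups and $V$ a strongly $A$-graded
M\"obius or conformal vertex algebra. By a \emph{module} we mean a
strongly $\tilde A$-graded generalized $V$-module \cite{HLZ1}. Thus
$W=\coprod W^{(\beta)}_{[n]}$, where $\beta\in\tilde A$ and $n$ is a
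generalized eigenvalue of $L(0)$. Each $W^{(\beta)}_{[n]}$ is
finite-dimensional, and $W^{(\beta)}_{[n+k]}=0$ for sufficiently
negative $k\in\Z$. Submodules and module maps respect both gradings
and the operators $L(j)$, $j=-1,0,1$. We write $W'$ for the
contragredient, $\overline W=\prod_nW_{[n]}$ for the completion,
$\pi_n$ for the projection to $W_{[n]}$, and $^*$ for full duals and
transposes. Elements $v\in V$ are taken to be homogeneous, and
intertwining operators to be grading-compatible. We use the following
two facts.

\begin{enumerate}
\item[(F1)] For $z\in\C^\times$ and any value of $\log z$, evaluation
at $z$ is a linear bijection from logarithmic intertwining operators
to $P(z)$-intertwining maps of the same type \cite[Proposition
4.8]{HLZ3}. With $\log(e^sz)=s+\log z$, one has
\[
e^{sL(0)}\Y(w_1,z)w_2=\Y(e^{sL(0)}w_1,e^sz)e^{sL(0)}w_2
\]
for $s\in\C$ \cite[Proposition 3.36]{HLZ2}.

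\item[(F2)] The formula
$\Omega_0(\Y)(w_2,x_0)w_1=e^{x_0L(-1)}\Y(w_1,e^{\pi i}x_0)w_2$ defines
a linear bijection between the logarithmic intertwining operators of
types $\binom{W}{W_1\,W_2}$ and $\binom{W}{W_2\,W_1}$
\cite[Proposition 3.44]{HLZ2}.
\end{enumerate}

\begin{assum}\label{assum1}
Throughout, $\cC$ is a full subcategory of the category of modules,
with the following properties.
\begin{enumerate}
\item It is closed under contragredients, finite direct sums and
images. The last condition means that every homomorphic image of an
object is an object.
\item Each object $W$ has real weights, and there is $K\in\N$ such
that $(L(0)-n)^KW_{[n]}=0$ for all $n$.
\item The \emph{convergence condition} holds. That is, for $P(z_1)$-,
$P(z_2)$-, $P(z_2)$- and $P(z_0)$-intertwining maps $I_1$, $I_2$,
$I^1$ and $I^2$ of composable types among objects of $\cC$, the series
\[
\sum_{n\in\R}\langle w',I_1(w_1\otimes\pi_nI_2(w_2\otimes w_3))\rangle,
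\qquad
\sum_{n\in\R}\langle w',I^1(\pi_nI^2(w_1\otimes w_2)\otimes w_3)\rangle
\]
converge absolutely for $|z_1|>|z_2|>0$ and for $|z_2|>|z_0|>0$,
respectively. Their sums are the \emph{product} and the
\emph{iterate}. (Either half of this condition implies the other, by
(F1) and (F2); see \cite[Proposition 7.3]{HLZ5}.)
\end{enumerate}
\end{assum}

A submodule $N$ of an object $W$ is again an object, because $N'$ is
an image of $W'$ and $N\cong N''$.

Let $f\in\C(t)$, let $g\in\C[t]$ have degree at most $2$, and let
$p\in\C$. We let the symbols $v[f]$ and $L[g]$ act on a module ``at
$p$'' by
\[
v[f]_p=\res_{x_0}f(p+x_0)Y(v,x_0),\qquad
L[g]_p=g(p)L(-1)+g'(p)L(0)+\tfrac12g''(p)L(1),
\]
where $f(p+x_0)$ is expanded in $\C((x_0))$. They act on a
contragredient module ``at $\infty$'' by
\[
v[f]_\infty=\sum_ka_kv_k^*,\qquad L[g]_\infty=(L[g]_0)^*,
\]
where $\sum_ka_kt^k$ is the expansion of $f$ at $\infty$. By the
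grading restrictions, this sum is finite on each vector.

\begin{defi}
Let $p_1,\dots,p_r\in\C$ be distinct. A \emph{block} at
$(p_1,\dots,p_r)$ is a linear form $F$ on a tensor product
$W'\otimes U_1\otimes\cdots\otimes U_r$ of modules that vanishes in
nonzero total $\tilde A$-degree and satisfies the \emph{Ward
identities}
\[
F\circ\theta_\infty=\sum_{i=1}^rF\circ\theta_{p_i}.
\]
Here $\theta_\infty$ acts on $W'$ and $\theta_{p_i}$ on $U_i$, and
$\theta$ is any $L[g]$, or any $v[f]$ such that the finite poles of
$f$ are among the $p_i$.
\end{defi}

A block at $(z,0)$ is the same thing as a $P(z)$-intertwining map
$U_1\otimes U_2\to\overline W$ \cite[Definition 4.2]{HLZ3}. Indeed,
the coefficients of the Jacobi identity are the Ward identities for
$f=t^k(t-z)^l$ with $k,l\in\Z$, and the $\mathfrak{sl}(2)$-bracket
relations are those for $g=1,t,t^2$.

We treat products and iterates together. Let $W_1,\dots,W_4$ be
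objects of $\cC$, put $z_0=z_1-z_2$, and make one of the two choices
\begin{align}
(a,b,c)&=(z_1,z_2,0),&(U_1,U_2,U_3)&=(W_1,W_2,W_3),\label{case23}\\
(a,b,c)&=(0,z_0,z_2),&(U_1,U_2,U_3)&=(W_3,W_1,W_2).\label{case12}
\end{align}
Assume that $0<|b|<|a-c|$. The modules $U_1,U_2,U_3$ are placed at
$a$, $c+b$, $c$, so in both cases $W_1,W_2,W_3$ are placed at $z_1$,
$z_2$, $0$. Define
\begin{align*}
X^\ins&=U_2\otimes U_3,&
\theta^\ins&=\theta_{c+b}\otimes1+1\otimes\theta_c,\\
X^\out&=W_4'\otimes U_1,&
\theta^\out&=\theta_\infty\otimes1-1\otimes\theta_a .
\end{align*}
A block $F$ at $(z_1,z_2,0)$ is then a bilinear form on
$X^\out\times X^\ins$, and its Ward identities read
\begin{equation}\label{ward}
F(\theta^\out y,x)=F(y,\theta^\ins x)
\qquad(y\in X^\out,\ x\in X^\ins).
\end{equation}

We call the symbols
\[
v\{m\}=v[(t-c)^m]\quad(m\in\Z),\qquad
L\{j\}=L[(t-c)^{j+1}]\quad(j=-1,0,1)
\]
\emph{modes}, of \emph{degrees} $d_m=\wt v-m-1$ and $-j$. At $c$ they
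act as $v_m$ and $L(j)$. Put
\[
D=L\{0\}^\ins,\qquad E=L\{0\}^\out .
\]
The $L(-1)$- and $L(0)$-bracket formulas give
\[
\bigl[L\{0\}_p,v[f]_p\bigr]=v\bigl[(\wt v)f-((t-c)f)'\bigr]_p,\qquad
\bigl[L\{0\}_p,L\{j\}_p\bigr]=-jL\{j\}_p
\]
for finite $p$. At $\infty$, transposition reverses the signs. Hence
for a mode $\theta$ of degree $d$,
\begin{equation}\label{degree}
[D,\theta^\ins]=d\,\theta^\ins,\qquad[E,\theta^\out]=-d\,\theta^\out .
\end{equation}

Let $R^\ins$ and $R^\out$ be the spaces of rational functions whose
finite poles lie in $\{c+b,c\}$ and in $\{a,c\}$, respectively. For
$f$ in either space, let $\sum_mf_m(t-c)^m$ be its Laurent series on
$|b|<|t-c|<|a-c|$. This series converges on $|t-c|>|b|$ if
$f\in R^\ins$, and on $0<|t-c|<|a-c|$ if $f\in R^\out$.

We say that a series $\sum_{m\in\Z}x_m$ in a vector space
\emph{converges geometrically} if its terms lie in one
finite-dimensional subspace and are $O(e^{-\epsilon|m|})$ there for
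some $\epsilon>0$.

\begin{lemma}\label{laurent}
For $x\in X^\ins$ and $y\in X^\out$ we have, with geometric
convergence,
\begin{align*}
v[f]^\ins x&=\sum_mf_m\,v\{m\}^\ins x\qquad(f\in R^\out),\\
v[f]^\out y&=\sum_mf_m\,v\{m\}^\out y\qquad(f\in R^\ins).
\end{align*}
\end{lemma}

\begin{proof}
Consider each tensor factor separately. At $c$ in the first formula,
and at $\infty$ in the second, the series is the expansion of $f$ at
that point. A function vanishing there to sufficiently high order acts
as zero on a given vector. So the sum is finite and has the stated
value.

The remaining point, $p=c+b$ or $p=a$ respectively, lies in the open
domain of convergence of the series. Given a vector $u$, choose $k_0$
with $v_ku=0$ for $k>k_0$. Then
\[
v[\varphi]_pu=\sum_{k=0}^{k_0}\frac{\varphi^{(k)}(p)}{k!}\,v_ku
\]
for every $\varphi$ regular at $p$. The claim follows because a
Laurent series and its derivatives converge geometrically at each
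point of the open domain of convergence.
\end{proof}

The next definition and three lemmas concern an arbitrary vector space
$X$ with an endomorphism $D$.

\begin{defi}
A \emph{$D$-series} is a family $(\lambda_n)_{n\in\R}$ in $X^*$ such
that for each $x\in X$ there are $N\in\N$ and $\epsilon>0$ with
\begin{gather}
\lambda_n((D-n)^kx)=0\quad\text{for all $n\in\R$ and $k>N$},\label{S1}\\
\sum_n|\lambda_n(x)|\,e^{\epsilon|n|}<\infty.\label{S2}
\end{gather}
Its \emph{sum} is the linear form $x\mapsto\sum_n\lambda_n(x)$.
\end{defi}

The $D$-series form a vector space. We allow $N$ and $\epsilon$ to
depend on $x$; this is what will let us exchange the inner and outer
spaces.

\begin{lemma}\label{criterion}
Suppose that $(D^*-n)^{N+1}\lambda_n=0$ for all $n\in\R$, and that for
some $\delta>0$ the series $\sum_n(e^{sD^*}\lambda_n)(x)$ converges
absolutely for $s=\pm\delta$ and all $x$. Then $(\lambda_n)$ is a
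$D$-series.
\end{lemma}

\begin{proof}
Put $\rho_n=e^{sD^*}\lambda_n$. Then
$e^{ns}\lambda_n=\sum_{k=0}^N\frac{(-s)^k}{k!}(D^*-n)^k\rho_n$, so
\[
e^{ns}|\lambda_n(x)|\le C(1+|n|)^N\sum_{k=0}^N|\rho_n(D^kx)|
\]
with $C$ independent of $n$. Taking $s=\pm\delta$ gives (\ref{S2}) for
every $\epsilon<\delta$.
\end{proof}

\begin{lemma}\label{unique}
A $D$-series is determined by its sum.
\end{lemma}

\begin{proof}
Suppose that the sum is zero. Fix $x$, with $N$ as in (\ref{S1}), and
put $c_{n,k}=\lambda_n((D-n)^kx)/k!$. Applying (\ref{S2}) to
$x,Dx,\dots,D^Nx$, we find $\epsilon>0$ with
$\sum_{n,k}|c_{n,k}|e^{\epsilon|n|}<\infty$. Thus
\[
h(s)=\sum_n\sum_{k=0}^Nc_{n,k}s^ke^{ns}
\]
converges locally uniformly on the strip $|\mathrm{Re}\,s|<\epsilon$.
For every $l\in\N$,
\[
h^{(l)}(0)=\sum_n\sum_{k=0}^l\binom lkn^{l-k}\lambda_n((D-n)^kx)
=\sum_n\lambda_n(D^lx)=0 .
\]
So $h=0$ on the strip. Suppose that some $c_{q,r}\ne0$, and choose
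such a pair with $r$ maximal. For $\tau\ge1$,
\[
0=\tau^{-r}\int_0^1h(i\tau\sigma)e^{-iq\tau\sigma}\,d\sigma
=\sum_n\sum_{k=0}^ri^kc_{n,k}\,\tau^{k-r}
\int_0^1\sigma^ke^{i(n-q)\tau\sigma}\,d\sigma .
\]
The term indexed by $(n,k)$ is bounded by $|c_{n,k}|$, and it tends to
$0$ as $\tau\to\infty$ unless $(n,k)=(q,r)$. Dominated convergence
gives $i^rc_{q,r}/(r+1)=0$, a contradiction. Hence
$\lambda_n(x)=c_{n,0}=0$ for all $n$.
\end{proof}

\begin{lemma}\label{compose}
Let $(\lambda_n)$ be a $D$-series with sum $\lambda$. Let $B_d$,
$d\in\Z$, be endomorphisms of $X$ such that $[D,B_d]=dB_d$ and such
that $Bx=\sum_dB_dx$ converges geometrically for each $x$. Then the
absolutely convergent sums
\[
\mu_n(x)=\sum_d\lambda_{n+d}(B_dx)
\]
define a $D$-series with sum $\lambda\circ B$.
\end{lemma}

\begin{proof}
Fix $x$ and write $B_dx=\sum_i\gamma_{d,i}x_i$, with finitely many
vectors $x_i$ and exponentially decreasing coefficients. For small
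$\epsilon>0$,
\[
\sum_{n,d}|\lambda_{n+d}(B_dx)|\,e^{\epsilon|n|}\le
\sum_i\Bigl(\sum_d|\gamma_{d,i}|\,e^{\epsilon|d|}\Bigr)
\Bigl(\sum_n|\lambda_n(x_i)|\,e^{\epsilon|n|}\Bigr)<\infty .
\]
This gives (\ref{S2}) for $(\mu_n)$, and it gives
$\sum_n\mu_n(x)=\sum_{d,i}\gamma_{d,i}\lambda(x_i)=\lambda(Bx)$. Since
$B_d(D-n)^k=(D-n-d)^kB_d$, condition (\ref{S1}) for $(\mu_n)$ at $x$
follows from (\ref{S1}) for $(\lambda_n)$ at the $x_i$.
\end{proof}

We return to $X^\ins$ and $X^\out$. An \emph{expansion} of a bilinear
form $F$ on $X^\out\times X^\ins$ is a family $(F_n)_{n\in\R}$ such
that, for each $y$, $(F_n(y,\cdot))$ is a $D$-series with sum
$F(y,\cdot)$. By Lemma \ref{unique}, an expansion is unique and each
$F_n$ is bilinear. An expansion exists as soon as these $D$-series
exist for a set of vectors $y$ spanning $X^\out$.

\begin{theo}\label{termwise}
Let $F$ be a bilinear form with an expansion $(F_n)$. Then $F$ is a
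block if and only if all the $F_n$ vanish in nonzero total
$\tilde A$-degree and satisfy
\begin{align}
F_n(\theta^\out y,x)&=F_{n+d}(y,\theta^\ins x)
&&\text{for modes $\theta$ of degree $d$},\label{T0}\\
F_n(v[f]^\out y,x)&=\sum_mf_mF_n(v\{m\}^\out y,x)
&&\text{for $f\in R^\out$},\label{Tout}\\
F_n(y,v[f]^\ins x)&=\sum_mf_mF_n(y,v\{m\}^\ins x)
&&\text{for $f\in R^\ins$},\label{Tin}
\end{align}
the sums being absolutely convergent.
\end{theo}

\begin{proof}
The operator $D$ preserves each $\tilde A$-homogeneous subspace of
$X^\ins$. Lemma \ref{unique}, applied to these subspaces, shows that
$F$ vanishes in nonzero degree if and only if all the $F_n$ do.

Fix $y$. The two sides of (\ref{T0}) are $D$-series in $x$ whose sums
are the two sides of (\ref{ward}). For the right side, this is Lemma
\ref{compose} with a single nonzero $B_d$. By Lemma \ref{unique},
(\ref{T0}) is therefore equivalent to the Ward identities for the
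modes. These imply the Ward identities for all $L[g]$. In both
directions of the proof we may now assume (\ref{T0}).

Let $f\in R^\out$. By (\ref{T0}), the right side of (\ref{Tout}) is
\[
\sum_mF_{n+d_m}(y,f_m\,v\{m\}^\ins x).
\]
By (\ref{degree}) and Lemmas \ref{laurent} and \ref{compose}, this is
a $D$-series in $x$ with sum $F(y,v[f]^\ins x)$. The left side of
(\ref{Tout}) is a $D$-series with sum $F(v[f]^\out y,x)$. So
(\ref{Tout}) is equivalent to (\ref{ward}) for $\theta=v[f]$.

Now fix $x$ instead. Taking $\theta=L\{0\}$ in (\ref{T0}) gives
\[
F_n((E-n)^ky,x)=F_n(y,(D-n)^kx).
\]
Hence $(F_n(\cdot,x))$ is an $E$-series on $X^\out$, with sum
$F(\cdot,x)$. Let $f\in R^\ins$. By (\ref{T0}), the right side of
(\ref{Tin}) is
\[
\sum_mF_{n-d_m}(f_m\,v\{m\}^\out y,x).
\]
By (\ref{degree}) and the same two lemmas, this is an $E$-series in
$y$ with sum $F(v[f]^\out y,x)$. The left side of (\ref{Tin}) is an
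$E$-series with sum $F(y,v[f]^\ins x)$. So (\ref{Tin}) is equivalent
to (\ref{ward}) for $\theta=v[f]$.

Finally, by partial fractions, every rational function whose finite
poles lie in $\{a,c+b,c\}$ belongs to $R^\ins+R^\out$.
\end{proof}

We now express intertwining maps and the expansion condition in this
notation. After translating $t$ by $c$, a $P(b)$-intertwining map is a
grading-compatible map $I:X^\ins\to\overline M$ such that
\begin{align}
\pi_{n+d}I(\theta^\ins x)&=\theta_c\,\pi_nI(x)
&&\text{for modes $\theta$ of degree $d$},\label{I0}\\
\pi_nI(v[f]^\ins x)&=\sum_mf_m\,\pi_nI(v\{m\}^\ins x)
&&\text{for $f\in R^\ins$}.\label{Iin}
\end{align}
A block at $(a,c)$ on $W_4'\otimes U_1\otimes M$ is a bilinear form
$J$ on $X^\out\times M$, vanishing in nonzero $\tilde A$-degree, such
that
\begin{align}
J(\theta^\out y,w)&=J(y,\theta_cw)
&&\text{for modes $\theta$},\label{J0}\\
J(v[f]^\out y,w)&=\sum_mf_mJ(v\{m\}^\out y,w)
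&&\text{for $f\in R^\out$}.\label{Jout}
\end{align}
Given (\ref{I0}) and (\ref{J0}), the sums in (\ref{Iin}) and
(\ref{Jout}) are finite. In case (\ref{case23}), $J$ is a
$P(z_1)$-intertwining map of type $\binom{W_4}{W_1\,M}$. In case
(\ref{case12}), it is a $P(z_2)$-intertwining map of type
$\binom{W_4}{M\,W_3}$. For $M$ in $\cC$, the \emph{composite}
\begin{equation}\label{composite}
F(y,x)=\sum_{n\in\R}J(y,\pi_nI(x))
\end{equation}
of $J$ and $I$ is accordingly their product or their iterate.

In \cite{HLZ4} the space $(X^\ins)^*$ is equipped with operators
$Y'_{P(b)}(v,x_0)$ and $L'_{P(b)}(j)$. In our notation,
$L'_{P(b)}(-j)=(L\{j\}^\ins)^*$, and the opposite vertex operator of
$Y'_{P(b)}(v,x_0)$ is $\sum_m(v\{m\}^\ins)^*x_0^{-m-1}$. A linear form
has weight $n$ if it is a generalized eigenvector of
$D^*=L'_{P(b)}(0)$ with eigenvalue $n$. It has degree $\beta$ if it is
supported in $\tilde A$-degree $-\beta$. A module \emph{included in}
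$(X^\ins)^*$ is a doubly graded subspace $N$ that is a module under
these operators. By the definition of the contragredient, we then have
\begin{equation}\label{included}
\langle\lambda,\theta_cw\rangle=\langle\lambda\circ\theta^\ins,w\rangle
\qquad\text{for $\lambda\in N$, $w\in N'$ and modes $\theta$}.
\end{equation}
For a $P(b)$-intertwining map $I$, formula (\ref{I0}) says that
$I^*:M'\to(X^\ins)^*$ commutes with the actions of $V$ and
$\mathfrak{sl}(2)$. It also preserves both gradings.

\begin{defi}\label{expandable}
A block $F$ at $(z_1,z_2,0)$ is \emph{expandable} if for each
$y=w'\otimes u_1\in X^\out$ there are forms
$\lambda_n\in(X^\ins)^*$, $n\in\R$, each a finite sum of
$\tilde A$-homogeneous forms, with the following properties.
\begin{enumerate}
\item[(E1)] There is $N\in\N$ with $(D^*-n)^{N+1}\lambda_n=0$ for all
$n$, where $N=0$ if $\cC$ consists of ordinary modules. The series
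$\sum_n(e^{sD^*}\lambda_n)(x)$ converges absolutely for $s$ in a
neighborhood of $0$ independent of $x$, and its sum at $s=0$ is
$F(y,x)$.
\item[(E2)] The doubly graded subspace generated by all the
$\lambda_n$ under the operators above satisfies the two grading
restrictions imposed on modules.
\item[(E3)] Each $\lambda_n$ lies in an object of $\cC$ included in
$(X^\ins)^*$.
\end{enumerate}
We say \emph{$(23)$-expandable} in case (\ref{case23}) and
\emph{$(12)$-expandable} in case (\ref{case12}).
\end{defi}

Conditions (E1) and (E2) make up the $P^{(1)}(z_2)$-local grading
restriction condition of \cite{HLZ6} in case (\ref{case23}), and the
$P^{(2)}(z_0)$-local grading restriction condition in case
(\ref{case12}). Condition (E3) is the remaining hypothesis of
\cite[Theorem 9.23]{HLZ6}. By Lemma \ref{criterion}, a form satisfying
(E1) has an expansion, with $F_n(y,\cdot)=\lambda_n$.

\begin{propo}\label{sew}
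The composite (\ref{composite}) is an expandable block, and its
expansion is $F_n(y,x)=J(y,\pi_nI(x))$. Thus products are
$(23)$-expandable and iterates are $(12)$-expandable.
\end{propo}

\begin{proof}
Put $\lambda_n=J(y,\pi_nI(\cdot))$. By (\ref{I0}) we have
$\pi_nI(Dx)=L(0)\pi_nI(x)$, so Assumption \ref{assum1} for $M$ gives
the first part of (E1). By (F1),
\[
(e^{sD^*}\lambda_n)(u_2\otimes u_3)
=J\bigl(y,\pi_nI_s(e^{sL(0)}u_2\otimes e^{sL(0)}u_3)\bigr)
\]
for a $P(e^sb)$-intertwining map $I_s$. By the convergence condition,
these numbers are absolutely summable when $|e^sb|<|a-c|$. This proves
(E1), so $(F_n)$ is an expansion of $F$.

The $F_n$ vanish in nonzero degree. They satisfy (\ref{T0}) by
(\ref{I0}) and (\ref{J0}), (\ref{Tout}) by (\ref{Jout}), and
(\ref{Tin}) by (\ref{Iin}). So $F$ is a block by Theorem
\ref{termwise}. Finally, $J(y,\pi_n(\cdot))\in M'$, so all the
$\lambda_n$ lie in $I^*(M')$. This is an object of $\cC$ included in
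$(X^\ins)^*$, which gives (E2) and (E3).
\end{proof}

Recall that a $P(b)$-tensor product of $U_2$ and $U_3$ is an object
$M=U_2\boxtimes_{P(b)}U_3$ of $\cC$ with a universal
$P(b)$-intertwining map $\boxtimes:U_2\otimes U_3\to\overline M$. That
is, every $P(b)$-intertwining map from $U_2\otimes U_3$ to the
completion of an object of $\cC$ equals $\overline\eta\circ\boxtimes$
for a unique module map $\eta$. The following lemma, in which $b$,
$U_2$ and $U_3$ are arbitrary, is \cite[Proposition 4.23]{HLZ3}. We
include the proof.

\begin{lemma}\label{span}
Suppose that $M=U_2\boxtimes_{P(b)}U_3$ exists. Then
$\boxtimes^*:M'\to(U_2\otimes U_3)^*$ is injective, and
$\pi_n\circ\boxtimes:U_2\otimes U_3\to M_{[n]}$ is surjective for
every $n$.
\end{lemma}

\begin{proof}
The kernel $N$ of $\boxtimes^*$ is a submodule of $M'$, so $N'$ is an
object of $\cC$. The surjection $\eta:M\to N'$ dual to the inclusion
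satisfies $\overline\eta\circ\boxtimes=0$. Hence $\eta=0$ and $N=0$.
The second assertion follows by duality on each finite-dimensional
space $M^{(\beta)}_{[n]}$.
\end{proof}

\begin{theo}\label{factor}
Suppose that $M=U_2\boxtimes_{P(b)}U_3$ exists. Then every expandable
block $F$ is the composite of $J$ and $\boxtimes$ for a unique block
$J$ at $(a,c)$ on $W_4'\otimes U_1\otimes M$.
\end{theo}

\begin{proof}
Let $(F_n)$ be the expansion of $F$, and write
$q_n=\pi_n\circ\boxtimes$. By Proposition \ref{sew} and Lemma
\ref{unique}, the requirement on $J$ is that
\begin{equation}\label{defJ}
J(y,q_n(x))=F_n(y,x)\qquad\text{for all $n$, $y$ and $x$}.
\end{equation}
Since $q_n$ maps onto $M_{[n]}$, there is at most one such $J$.

To see that (\ref{defJ}) defines a bilinear form, we must show that
$F_n(y,\cdot)$ vanishes on $\ker q_n$. We may take $y=w'\otimes u_1$.
Let $\Lambda\subset(X^\ins)^*$ be the span of all the forms
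$F_k(\tilde y,\cdot)$, for $k\in\R$ and $\tilde y\in X^\out$. By
Theorem \ref{termwise}, $\Lambda$ is doubly graded and stable under
$(\theta^\ins)^*$ for every mode $\theta$, and
\begin{equation}\label{compat}
\lambda(v[f]^\ins x)=\sum_mf_m\,\lambda(v\{m\}^\ins x)
\qquad(\lambda\in\Lambda,\ f\in R^\ins).
\end{equation}
By (E3), $F_n(y,\cdot)$ lies in an object of $\cC$ included in
$(X^\ins)^*$. Let $N$ be the intersection of this object with
$\Lambda$. It is a submodule, so $N$ and $N'$ are objects of $\cC$.

Define $I:X^\ins\to\overline{N'}$ by
$\langle\lambda,I(x)\rangle=\lambda(x)$ for $\lambda\in N$. This map
is grading-compatible. It satisfies (\ref{I0}) by (\ref{included}),
and (\ref{Iin}) by (\ref{compat}). So it is a $P(b)$-intertwining map,
and $I=\overline\eta\circ\boxtimes$ for a module map $\eta:M\to N'$.
Since $F_n(y,\cdot)\in N_{[n]}$,
\[
F_n(y,x)=\langle F_n(y,\cdot),\eta(q_n(x))\rangle,
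\]
which vanishes when $q_n(x)=0$.

Thus $J$ is well defined, and it vanishes in nonzero degree because
the $F_n$ do. For a mode $\theta$ of degree $d$, (\ref{T0}) and
(\ref{I0}) give
\[
J(\theta^\out y,q_n(x))=F_{n+d}(y,\theta^\ins x)
=J(y,q_{n+d}(\theta^\ins x))=J(y,\theta_cq_n(x)).
\]
This is (\ref{J0}). Formula (\ref{Jout}) for $w=q_n(x)$ is
(\ref{Tout}). So $J$ is a block.
\end{proof}

The logarithmic operator product expansion follows at once.

\begin{corol}\label{ope}
Let $|z_1|>|z_2|>|z_0|>0$. In the formulas below, $w_i\in W_i$ and
$w'\in W_4'$ are arbitrary.
\begin{enumerate}
\item Suppose that $W_1\boxtimes_{P(z_0)}W_2$ exists and that the
product of $I_1$ and $I_2$ is $(12)$-expandable. Then there is a
unique $P(z_2)$-intertwining map $I^1$ of type
$\binom{W_4}{W_1\boxtimes_{P(z_0)}W_2\;\;W_3}$ with
\[
\langle w',I_1(w_1\otimes I_2(w_2\otimes w_3))\rangle
=\langle w',I^1((w_1\boxtimes_{P(z_0)}w_2)\otimes w_3)\rangle .
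\]
\item Suppose that $W_2\boxtimes_{P(z_2)}W_3$ exists and that the
iterate of $I^1$ and $I^2$ is $(23)$-expandable. Then there is a
unique $P(z_1)$-intertwining map $I_1$ of type
$\binom{W_4}{W_1\;\;W_2\boxtimes_{P(z_2)}W_3}$ with
\[
\langle w',I^1(I^2(w_1\otimes w_2)\otimes w_3)\rangle
=\langle w',I_1(w_1\otimes(w_2\boxtimes_{P(z_2)}w_3))\rangle .
\]
\end{enumerate}
The same statements hold for logarithmic intertwining operators
evaluated at $z_1$, $z_2$ and $z_0$.
\end{corol}

\begin{proof}
Products and iterates are blocks at $(z_1,z_2,0)$, by Proposition
\ref{sew}. Apply Theorem \ref{factor} to the product in case
(\ref{case12}) and to the iterate in case (\ref{case23}). The last
sentence follows from (F1).
\end{proof}

\begin{rema}\label{compare1}
Formula (\ref{Tin}) is the identity in the $P(b)$-compatibility
condition for $\lambda_n$, which is the difficult part of
\cite[Theorem 9.17]{HLZ6}. Formulas (\ref{T0}) and (\ref{Tout}) carry
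the content of \cite[Lemma 9.22]{HLZ6}. In that paper the two results
have separate proofs, which vary the points $z_i$ and rearrange
multiple series. Here the points stay fixed, and the only
rearrangement is the product of two absolutely convergent series in
Lemma \ref{compose}. The ``if'' part of Theorem \ref{termwise} gives
the Jacobi identity for products and iterates from \cite[Section
8]{HLZ5}. Lemma \ref{criterion} takes the place of \cite[Proposition
7.9]{HLZ5}.

Lemma \ref{unique} is a variant of \cite[Proposition 9.8]{HLZ6}, and
the computation of $h^{(l)}(0)$ comes from there. For its last step we
used the classical mean value argument from Bohr's theory of almost
periodic functions, in place of \cite[Proposition 7.8]{HLZ5}.
\end{rema}

\section{A dimension count and the associativity isomorphisms}

The expansion condition may be assumed for products alone or for
iterates alone. Section 1 then gives a map between the two triple
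tensor products in one direction only. In this section we show that
such a map is automatically invertible. It is surjective, and
reversing the order of the three modules gives a surjection in the
other direction.

\begin{assum}
In addition to Assumption \ref{assum1}, we assume from now on that
$\cC$ is closed under $P(z)$-tensor products for some $z\in\C^\times$.
Our hypotheses are now \cite[Assumption 10.1]{HLZ6} together with the
convergence condition.
\end{assum}

\begin{lemma}\label{flip}
For objects $W_1$, $W_2$ and any $z,\tilde z\in\C^\times$, the modules
$W_1\boxtimes_{P(z)}W_2$ and $W_2\boxtimes_{P(\tilde z)}W_1$ exist and
are isomorphic.
\end{lemma}

\begin{proof}
The bijections in (F1) and (F2) commute with module maps applied to
the target. So the functors on $\cC$ that these tensor products are
required to represent are all isomorphic. One of them is representable
by assumption.
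\end{proof}

Fix $z_1$ and $z_2$ with $|z_1|>|z_2|>|z_0|>0$. Define functors
$\cC\times\cC\times\cC\to\cC$ by
\begin{align*}
T_\pr(W_1,W_2,W_3)&=W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3),\\
T_\itr(W_1,W_2,W_3)&=(W_1\boxtimes_{P(z_0)}W_2)\boxtimes_{P(z_2)}W_3 .
\end{align*}
We omit the arguments when they are $(W_1,W_2,W_3)$. The product and
the iterate of the universal intertwining maps are the maps
\begin{align*}
\Phi_\pr(w_1\otimes w_2\otimes w_3)
&=w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)\in\overline{T_\pr},\\
\Phi_\itr(w_1\otimes w_2\otimes w_3)
&=(w_1\boxtimes_{P(z_0)}w_2)\boxtimes_{P(z_2)}w_3\in\overline{T_\itr}.
\end{align*}
The next lemma restates results of \cite{HLZ5}.

\begin{lemma}\label{universal}
No nonzero element of $T_\pr'$ annihilates the image of $\Phi_\pr$.
The products $W_1\otimes W_2\otimes W_3\to\overline{W_4}$ are exactly
the maps $\overline\eta\circ\Phi_\pr$ with $\eta:T_\pr\to W_4$ a
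module map, and $\eta$ is determined by the product. The same holds
for $T_\itr$, $\Phi_\itr$ and iterates.
\end{lemma}

\begin{proof}
In the notation of Section 1, $\Phi_\pr$ and $\Phi_\itr$ are
composites (\ref{composite}) in which both $J$ and $I$ are universal.
We treat them together, writing $T$ and $\Phi$.

Suppose that $w'\in T'$ annihilates the image of $\Phi$. By
Proposition \ref{sew} and Lemma \ref{unique}, every term
$J(w'\otimes u_1,\pi_nI(x))$ vanishes. Lemma \ref{span} for $I$ shows
that $J(w'\otimes u_1,\cdot)=0$ for all $u_1$. Lemma \ref{span} for
$J$ then gives $w'=0$. In particular, $\overline\eta\circ\Phi=0$
implies $\eta'=0$, which proves the uniqueness of $\eta$.

Consider any composite, of $\tilde J$ and $\tilde I$. By universality,
$\tilde I=\overline\sigma\circ I$ for a module map $\sigma$. The form
$\tilde J(\cdot,\sigma(\cdot))$ is a block. By universality again,
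there is a module map $\eta:T\to W_4$ with
\[
\tilde J(w'\otimes u_1,\sigma(w))=J(\eta'(w')\otimes u_1,w).
\]
Taking $w=\pi_nI(x)$ and summing over $n$ shows that the composite is
$\overline\eta\circ\Phi$. Conversely, given $\eta$, the same formula
with $\sigma=1$ defines a block $\tilde J$ whose composite with $I$ is
$\overline\eta\circ\Phi$.
\end{proof}

\begin{propo}\label{count}
Suppose that for every triple of objects there is a module map
$\alpha:T_\itr\to T_\pr$ with
$\overline\alpha\circ\Phi_\itr=\Phi_\pr$. Then all these maps are
isomorphisms. The same holds with $\pr$ and $\itr$ exchanged.
\end{propo}

\begin{proof}
An element of $\ker\alpha'$ annihilates the image of $\Phi_\pr$. So
$\alpha'$ is injective by Lemma \ref{universal}, and $\alpha$ is
surjective. Two applications of Lemma \ref{flip} give
$T_\pr(W_1,W_2,W_3)\cong T_\itr(W_3,W_2,W_1)$ for every triple. We
obtain a chain of surjections
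\begin{align*}
T_\itr(W_1,W_2,W_3)&\xrightarrow{\ \alpha\ }T_\pr(W_1,W_2,W_3)
\cong T_\itr(W_3,W_2,W_1)\\
&\xrightarrow{\ \alpha\ }T_\pr(W_3,W_2,W_1)\cong T_\itr(W_1,W_2,W_3).
\end{align*}
The composition maps each finite-dimensional space
$(T_\itr)^{(\beta)}_{[n]}$ onto itself, so it is injective. Hence the
first arrow is injective. Exchanging $\pr$ and $\itr$ throughout
proves the last statement.
\end{proof}

\begin{theo}\label{equivalence}
For fixed $z_1$ and $z_2$ as above, the following conditions are
equivalent. Each is to hold for all choices of objects of $\cC$.
\begin{enumerate}
\item[(1)] Every product is $(12)$-expandable.
\item[(2)] Every product is an iterate.
\item[(3)] There is a module map $\alpha:T_\itr\to T_\pr$ with
$\overline\alpha\circ\Phi_\itr=\Phi_\pr$.
\item[(1$'$)] Every iterate is $(23)$-expandable.
\item[(2$'$)] Every iterate is a product.
\item[(3$'$)] There is a module map $\A:T_\pr\to T_\itr$ with
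$\overline\A\circ\Phi_\pr=\Phi_\itr$.
\end{enumerate}
When they hold, $\A$ and $\alpha$ are unique and mutually inverse.
\end{theo}

\begin{proof}
Corollary \ref{ope} shows that (1) implies (2), and Proposition
\ref{sew} gives the converse. If (2) holds, then $\Phi_\pr$ is an
iterate, and Lemma \ref{universal} gives (3). If (3) holds, then by
the same lemma every product has the form
$\overline\eta\circ\Phi_\pr=\overline{\eta\circ\alpha}\circ\Phi_\itr$,
and so is an iterate. Thus (1), (2) and (3) are equivalent, and in the
same way so are (1$'$), (2$'$) and (3$'$).

By Proposition \ref{count}, the maps in (3) are invertible, and their
inverses satisfy (3$'$). Likewise (3$'$) implies (3). The uniqueness
is part of Lemma \ref{universal}.
\end{proof}

The \emph{expansion condition} of \cite[Definition 9.28]{HLZ6} is the
requirement that (1) hold for all $z_1$, $z_2$ with
$|z_1|>|z_2|>|z_0|>0$, or equivalently that (1$'$) hold for all of
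them. We can now prove the main theorem.

\begin{theo}\label{main}
Suppose that the expansion condition holds, in either form, and let
$|z_1|>|z_2|>|z_1-z_2|>0$. Then there is a unique natural isomorphism
\[
\A:W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3)\longrightarrow
(W_1\boxtimes_{P(z_1-z_2)}W_2)\boxtimes_{P(z_2)}W_3
\]
such that, for all objects $W_i$ of $\cC$ and all $w_i\in W_i$,
\[
\overline\A\bigl(w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)\bigr)
=(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3 .
\]
Moreover, the conclusions of Corollary \ref{ope} hold for all products
and all iterates. Conversely, if module maps as in (3), or as in
(3$'$), exist for all objects and all such $z_1$, $z_2$, then the
expansion condition holds.
\end{theo}

\begin{proof}
Everything except naturality follows from Theorem \ref{equivalence}
and Corollary \ref{ope}. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be
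a triple of module maps $\sigma_i:W_i\to\widetilde W_i$, and use
tildes for the maps attached to the $\widetilde W_i$. The tensor
product of module maps is defined by
$\overline{\sigma_1\boxtimes\sigma_2}(w_1\boxtimes w_2)
=\sigma_1(w_1)\boxtimes\sigma_2(w_2)$. Apply this twice to each term
of (\ref{composite}), using that module maps commute with $\pi_n$. We
obtain
\[
\overline{T_\pr(\sigma)}\circ\Phi_\pr
=\widetilde\Phi_\pr\circ(\sigma_1\otimes\sigma_2\otimes\sigma_3),\qquad
\overline{T_\itr(\sigma)}\circ\Phi_\itr
=\widetilde\Phi_\itr\circ(\sigma_1\otimes\sigma_2\otimes\sigma_3).
\]
Hence the completions of $\widetilde\A\circ T_\pr(\sigma)$ and
$T_\itr(\sigma)\circ\A$ have the same composition with $\Phi_\pr$,
namely
$\widetilde\Phi_\itr\circ(\sigma_1\otimes\sigma_2\otimes\sigma_3)$.
The two maps are equal by Lemma \ref{universal}.
\end{proof}

\begin{rema}\label{compare2}
In \cite{HLZ6}, the equivalence of (2) and (2$'$) is proved in Lemma
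9.25 and Theorem 9.26, using skew-symmetry, Hartogs' theorem and
analytic continuation. The use of skew-symmetry to reverse the three
modules comes from there. Proposition \ref{count} needs only the
resulting isomorphism of modules, and not its effect on correlation
functions. The analytic argument also applies to categories without
tensor products. We do not recover that auxiliary generality, which
the main theorem does not require.

Huang \cite{H2} has extended the theory to categories that need not be
closed under contragredients, by adapting the proofs of
\cite{HLZ6} and its companion papers. Other approaches to
associativity impose finiteness conditions that are absent here.
Miyamoto \cite{Mi} treats $C_1$-cofinite modules by means of Fuchsian
systems. He also constructs a surjection between the triple tensor
products, and obtains the reverse map by a second, similar argument.
Moriwaki \cite{Mo} glues conformal blocks of $C_1$-cofinite modules
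and recovers the tensor category in the rational $C_2$-cofinite case.
Gui and Zhang \cite{GZ} prove sewing and factorization theorems for
$C_2$-cofinite vertex operator algebras.
\end{rema}

\end{document}
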